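\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\bH}{\bar H}
\newcommand{\bI}{\bar I}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\step}[1]{\medskip\emph{\underline{#1}}}

\begin{document}
\title{The Degrees of Freedom Regions of $K$-User MIMO Interference and Multiple-Access Channels with Neither CSIT nor CSIR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degrees of freedom (DoF) region of the $K$-user multiple-input multiple-output (MIMO) interference channel (IC) is determined when no terminal is given any channel state information. The fading is i.i.d.\ Rayleigh and constant over blocks of $T$ symbols. The number of users, the antenna numbers at all $2K$ terminals, and $T$ are arbitrary. Orthogonal pilots, receive zero-forcing and time sharing are shown to achieve the DoF region, and in fact the capacity region to within $O(\log\log{\rm SNR})$. A special case is the $K$-user MIMO multiple-access channel (MAC), whose region was previously known for two single-antenna users. For the MAC, and for all X and cognitive networks whose receivers have equally many antennas, the capacity region is further determined to within a constant gap. The resulting formula shows that the double-logarithmic term is really present, even on some point-to-point channels with $T>1$. The converse for the IC uses a genie that discloses each channel with a precision adapted to the transmitted codewords.
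\end{abstract}

\section{Introduction}
\IEEEPARstart{M}{ultiple} antennas raise the capacity of a wireless network at high signal-to-noise ratio (SNR), and the gain is commonly measured in degrees of freedom (DoF), the slope of capacity against $\log{\rm SNR}$. How much of the gain survives without channel state information (CSI) is a basic question. A point-to-point multiple-input multiple-output (MIMO) link keeps its DoF with CSI at the receiver (CSIR) and none at the transmitter (CSIT) \cite{Telatar}. Networks in general do not.

Under perfect CSIR and no CSIT, Vaze and Varanasi \cite{VV} found the DoF region of the $K$-user broadcast channel (BC), of most two-user interference channels (IC) and cognitive radio channels (CRC), and of certain classes of $K$-user interference, X and cognitive networks; see also \cite{HJSV}. The remaining two-user cases were closed in \cite{ZG,VV2}. In each case time sharing and receive zero-forcing are optimal. Finite-precision CSIT was later treated by Davoodi and Jafar \cite{DJ,DJ2}.

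All these works give the receivers their channels for free. In a network this is a substantial gift, because every active antenna brings new coefficients that must be learned within the coherence time $T$. The model that charges for them is the noncoherent block-fading model of Marzetta and Hochwald \cite{MH}. For an $M\times N$ link, Zheng and Tse \cite{ZT} showed that its DoF are $m(1-m/T)$ with $m=\min(M,N,\lfloor T/2\rfloor)$. Pilots achieve this value \cite{ZT,HH}, and finer asymptotics appear in \cite{YDR}.

Much less is known about noncoherent networks. The multiple-access channel (MAC) has been studied since \cite{SM}. Fadel and Nosratinia \cite{FN} showed that time division is DoF-optimal for the BC with a common coherence time, and gave inner and outer bounds for the MAC. Ngo, Yang and Guillaud \cite{NYG} obtained the DoF region of the MAC with two single-antenna users and left the general case open. Achievable regions for the two-user single-antenna IC are given in \cite{SD}. To our knowledge, the region has not been found for general antenna numbers for either the MAC or the IC, even with two users.

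In this paper we find the DoF region of the noncoherent $K$-user MIMO IC for all $K$, all antenna numbers and all $T$ (see Theorem \ref{thm:IC}). The MAC is included. The simple schemes of \cite{VV} remain optimal once each stream pays for one pilot symbol per block. For networks with equally many antennas at all receivers and arbitrary message sets, we go beyond DoF and obtain the capacity region to within a constant gap (see Theorem \ref{thm:gap}). Together with Theorem \ref{thm:TD}, these results cover the noncoherent Rayleigh version of every single-hop $K$-user class treated in \cite{VV}.

The converse starts from two known ideas. One is that receive antennas are statistically equivalent, so that each further antenna brings less new information \cite{VV,HJSV}. The other is interference localization \cite{VV2}, in which a receiver rotates its antennas to confine one user's signal to a few of them. The rotation requires that user's channel. Disclosing it, however, saves the user's pilots and so changes the answer. We resolve this in two ways. First, the channel is disclosed with a finite precision, chosen in each block by a fixed-point rule on the singular values of the codewords. The rule saves pilots only at those power levels where the user's receiver is already overloaded. Second, the remaining power levels are disclosed through a quantized covariance matrix, which we show leaves the messages almost independent. That step uses a rectangle inequality of the kind found in communication complexity \cite{RZ}. Our entropy bounds use the duality method of \cite{LM}, as do those of \cite{YDR,NYG}.

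\section{The $K$-User MIMO IC}
\subsection{Channel Model}\label{sec:model}
Transmitter $k$ has $M_k$ antennas and a message $W_k$ for receiver $k$, which has $N_k$ antennas. We number the users so that $N_1\le\cdots\le N_K$, and put $M=\sum_kM_k$. In each block of $T\ge1$ symbols, receiver $i$ observes
\begin{equation}\label{eq:model}
Y_i=\sum_{k=1}^KH_{ik}X_k+Z_i,
\end{equation}
where $X_k\in\mathbb{C}^{M_k\times T}$. The entries of all $H_{ik}\in\mathbb{C}^{N_i\times M_k}$ and $Z_i\in\mathbb{C}^{N_i\times T}$ are i.i.d.\ $\CN(0,1)$ and are drawn afresh in each block. No terminal is told their values.

A code spans $n$ blocks. The messages are independent, $W_k$ is uniform on $2^{nTR_k}$ values, and the signal of transmitter $k$ is a function of $W_k$. Every antenna has average power at most $P$, where $P\ge4$. The capacity region $\mathcal{C}(P)$ is the closure of the set of rate tuples achievable with vanishing error probability. The DoF region $\mathbf{D}$ is the set of limits of $R(P)/\log P$ as $P\to\infty$, with $R(P)\in\mathcal{C}(P)$. For $w\in[0,1]^K$ let
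\[C(w,P)=\max\{w\cdot R:\ R\in\mathcal{C}(P)\}.\]
Logarithms are to base 2. The letter $c$ denotes constants that depend only on $K$, $T$ and the antenna numbers, and may change at each occurrence.

\begin{definition}[Schedule]
A schedule is a vector $\bm=(m_1,\ldots,m_K)$ of integers $0\le m_k\le M_k$ whose sum $|\bm|$ satisfies $|\bm|\le T$, and $|\bm|\le N_k$ for every $k$ with $m_k>0$.
\end{definition}

\subsection{The DoF Region}
\begin{theorem}\label{thm:IC}
The DoF region of the $K$-user MIMO IC with neither CSIT nor CSIR is
\begin{equation}\label{eq:region}
\mathbf{D}=\mathrm{conv}\Big\{\Big(1-\frac{|\bm|}{T}\Big)\bm:\ \bm\text{ is a schedule}\Big\}.
\end{equation}
Moreover, if $D(w)$ is the maximum of $w\cdot d$ over this polytope, then for all $w\in[0,1]^K$ and $P\ge4$,
\begin{equation}\label{eq:main}
D(w)\log P-c\ \le\ C(w,P)\ \le\ D(w)\log P+c\log\log P.
\end{equation}
\end{theorem}
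\begin{IEEEproof}
The two bounds in \eqref{eq:main} are proved in Sections \ref{sec:inner} and \ref{sec:outer}. Setting a coordinate of a schedule to zero gives a schedule with no larger sum. Hence the polytope is closed under decreasing coordinates within the nonnegative orthant, as is $\mathcal{C}(P)$. Both sets are convex, so \eqref{eq:main} implies \eqref{eq:region}.
\end{IEEEproof}

\begin{remark}[The MAC and cellular uplinks]
Receivers with equally many antennas are statistically identical, so any one of them can run the decoders of the others. Merging such receivers does not change $\mathcal{C}(P)$. The theorem therefore covers any collection of mutually interfering MACs, and $N_1=\cdots=N_K$ gives the $K$-user MIMO MAC. For $K=2$ and $M_1=M_2=1$, the latter is the region of \cite{NYG}.
\end{remark}

\begin{remark}[The loss of DoF]
Take $(M_1,N_1,M_2,N_2)=(2,3,4,4)$, the example on which the bounds of \cite{VV} differ. With perfect CSIR, the nonzero corners of the region are $(2,0)$, $(2,1)$ and $(0,4)$ \cite{ZG}. Without CSIR and with $T=10$, they are $(1.6,0)$, $(1.4,0.7)$ and $(0,2.4)$. The region changes shape as well as size: user 2 can no longer obtain any DoF at no cost to user 1.
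\end{remark}

\subsection{Three Auxiliary Lemmas}
\emph{\underline{Notation:}} Let $W=(W_1,\ldots,W_K)$. We write $\bH=H/n$ and $\bI=I/n$, and suppress the block index. For a row vector, $y\sim\CN(0,\Sigma)$ means $\E\,y^\dagger y=\Sigma$. Put $Q_k=X_k^\dagger X_k$ and $Q_{\ge k}=\sum_{j\ge k}Q_j$, and define $Q_{>k}$ likewise. Given $W$, the rows of $Y_i$ are i.i.d.\ $\CN(0,I+Q_{\ge1})$. On positive definite matrices we use the metric
\[\delta(A,B)=\min\{t\ge0:\ 2^{-t}A\preceq B\preceq2^tA\}.\]
For a function $C$ of $W$, the conditional total correlation is
\[\TC(C)=\sum_k\bH(W_k|C)-\bH(W|C).\]
It bounds $\bI(W_A;W_B|C)$ for disjoint sets of users $A,B$, and $\TC(C,W_k)\le\TC(C)$.

The following lemmas are proved in the appendices.

\begin{lemma}\label{lem:dual}
Let $y\in\mathbb{C}^{1\times d}$ be random, with $d\le T$, and let a random variable $C$ determine a positive definite matrix $\hat\Sigma$.

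(a) We have $h(y|C)\le\E\log\det\hat\Sigma+(d+1)\E\log(1+y\hat\Sigma^{-1}y^\dagger)+c$.

(b) If $y\sim\CN(0,\Sigma)$ given $(W,C)$, and $\E\,\delta(\hat\Sigma,\Sigma)\le c$, then $I(W;y|C)\le c$.
\end{lemma}

\begin{lemma}\label{lem:span}
(a) Let $B,\Sigma$ be positive definite $T\times T$ matrices such that at most $r$ eigenvalues of $B^{-1}\Sigma$ exceed 2, where $r\le c$. If $Y$ has $r$ i.i.d.\ $\CN(0,\Sigma)$ rows, then $\E\,\delta(B+Y^\dagger Y,B+\Sigma)\le c$.

(b) Let $0\prec G\preceq\Sigma$ be functions of $W$, and let $y_1,\ldots,y_\ell$ be i.i.d.\ $\CN(0,\Sigma)$ given $W$, where $\ell\le c$. Let $\lambda_1\ge\cdots\ge\lambda_T$ be the logarithms of the eigenvalues of $G^{-1}\Sigma$, and let $\lambda_j=0$ for $j>T$. Then
\[h(y_\ell|y_1,\ldots,y_{\ell-1},G)\le H(\lceil\lambda_\ell\rceil)+\E\Big[\log\det G+\sum_{j\le\ell}\lambda_j+(T-\ell)^+\lambda_\ell\Big]+c.\]
\end{lemma}

\begin{lemma}\label{lem:rect}
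Let $C$ be a function of $W$. In each block let $\Sigma=B+Q_{\ge k}$, where $B\succ0$ is determined by $C$. There is a function $\Omega$ of $W$ with the following properties.

(a) In each block, $\Omega$ determines a matrix $\hat\Sigma$ with $\delta(\hat\Sigma,\Sigma)\le1$.

(b) If a random variable $U$ determines in each block a matrix $\Sigma'$ with $\E\,\delta(\Sigma',\Sigma)\le c$, then $\bH(\Omega|U)\le c$.

(c) We have $\TC(C,\Omega)\le\TC(C)+c$.
\end{lemma}

\subsection{Proof of the Inner-Bound}\label{sec:inner}
We analyze a training scheme in which the power of one stream may itself carry data. This extra freedom will be needed for Theorem \ref{thm:gap}. Let $L=\lfloor\log P\rfloor$.

\begin{lemma}\label{lem:ach}
Let $1\le m\le T$, and let $J$ be any random variable on $\{0,\ldots,L\}$. Any $m$ transmit antennas can send independent data, all decodable at every receiver with at least $m$ antennas, at the following rates in bits per block:
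\[(T-m+1)L-\E J-c\ \text{ on each of antennas }1,\ldots,m-1,\qquad (T-m)\E J+H(J)-c\ \text{ on antenna }m.\]
\end{lemma}
\begin{IEEEproof}
In symbol $\ell<m$, antenna $\ell$ alone sends the pilot $2^{L/2}$. In symbol $m$, antenna $m$ sends $2^{J/2}$, while the others send a vector $a$ of i.i.d.\ $\CN(0,2^L)$ entries. In each later symbol, the antennas send independent $\CN(0,1)$ variables, scaled by $2^{J/2}$ on antenna $m$ and by $2^{L/2}$ on the others.

Give $J$ and each of these Gaussian variables its own random codebook across blocks. Decode $J$ first, then the entries of $a$, then the rest. It suffices to bound the corresponding single-block mutual informations. Let $H=[H',H_m]$ be the channel to $m$ receive antennas, with last column $H_m$, and let $Y$ be the output.

Call a random matrix $A$ \emph{tame} if $\E\log(1+\|A\|)\le c$. Sums and products of tame matrices are tame. If $A$ is a square standard Gaussian matrix and $E$ is tame and independent of $A$, then $(A+E)^{-1}$ is tame. Indeed, circular symmetry and Jensen's formula for $\zeta\mapsto\det(A+\zeta E)$ give $\E\log|\det(A+E)|\ge\E\log|\det A|$, and Cramer's rule does the rest.

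The pilots give $\hat H'=H'+2^{-L/2}Z'$, where $Z'$ is their noise. The $m$th output column is
\[Y^{(m)}=\hat H'a+2^{J/2}H_m+\nu,\]
where $\nu$ is tame and independent of $H$. Let $v$ be a unit vector orthogonal to the columns of $\hat H'$. The scalar $2^{-J/2}v^\dagger Y^{(m)}$ and its inverse are tame. So $\log|v^\dagger Y^{(m)}|^2$ estimates $J$ with mean absolute error at most $c$, and $I(J;Y)\ge H(J)-c$.

Inverting the first $m-1$ rows of $\hat H'$ recovers $a$ up to $2^{J/2}$ times a tame error. By Lemma \ref{lem:dual}(a), $I(a_\ell;Y|J)\ge L-\E J-c$.

Given $J$ and $a$, the receiver forms $\hat H_m=H_m+2^{-J/2}\nu$. Each later output column equals $[\hat H',\hat H_m]$ times the input, plus a tame error, and this matrix has a tame inverse. By Lemma \ref{lem:dual}(a), each later symbol carries $L-c$ bits on each of the first $m-1$ antennas, and $\E J-c$ bits on antenna $m$.
\end{IEEEproof}

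For a nonzero schedule $\bm$, activate $m_k$ antennas at transmitter $k$, and take $m=|\bm|$ and $J=L$. Every active antenna delivers $(T-|\bm|)L-c$ bits per block. This proves the lower bound in \eqref{eq:main}.

\subsection{Proof of the Outer-Bound}\label{sec:outer}
Fix $P$ and a sequence of codes with vanishing error probability. We write $x\lesssim y$ if $x\le y+c\log\log P+o(1)$ as $n\to\infty$. Step I builds an enhanced channel. Step II gives two lemmas on the information that each further antenna brings in that channel. Step III combines them.

\step{Step I:} In each block we define integers $\theta_k\ge0$ recursively in $k$, together with
\[\epsilon_k=2^{-\theta_k},\qquad G_1=I,\qquad G_{k+1}=G_k+\epsilon_kQ_k.\]
Given $G_k$, let $f(\theta)$ be the logarithm of the $(N_k+1)$th largest eigenvalue of $I+(G_k+2^{-\theta}Q_k)^{-1}Q_{>k}$, or $0$ if $N_k\ge T$. This function is nonnegative, nondecreasing and bounded. Let $\theta_k$ be the least integer $\theta\ge0$ with $f(\theta)\le\theta$.

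For $1\le k\le K+1$, put $\Sigma_k=G_k+Q_{\ge k}$. Let $\lambda_{k,1}\ge\cdots\ge\lambda_{k,T}\ge0$ be the logarithms of the eigenvalues of $G_k^{-1}\Sigma_k$, and let $\lambda_{k,j}=0$ for $j>T$. As $k$ grows, $G_k$ increases and $Q_{\ge k}$ decreases, so $\lambda_{k,j}$ is nonincreasing in $k$ as well. If $\theta_k\ge1$, then $f(\theta_k)\ge f(\theta_k-1)>\theta_k-1$. Hence in all cases
\begin{equation}\label{eq:theta}
\theta_k=\lceil\lambda_{k+1,N_k+1}\rceil,\qquad\text{and so}\qquad\epsilon_1\le\cdots\le\epsilon_K.
\end{equation}

Let $\Theta$ collect all $\theta_k$ of all blocks. It is a function of $W$. The block average of $\E\lambda_{1,1}$ is at most $\log(1+MTP)$, and a nonnegative integer variable of mean $\mu$ has entropy at most $\log(e(1+\mu))$. Therefore
\begin{equation}\label{eq:Theta}
\bH(\Theta)\lesssim0.
\end{equation}

We now introduce an unlimited supply of receive antennas $\ell=1,2,\ldots$. In each block let $g_{\ell k},g'_{\ell k}\in\mathbb{C}^{1\times M_k}$ and $z_\ell\in\mathbb{C}^{1\times T}$ be standard Gaussian, mutually independent and independent of $W$. Set
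\[y_\ell=\sum_k\big(\sqrt{1-\epsilon_k}\,g_{\ell k}+\sqrt{\epsilon_k}\,g'_{\ell k}\big)X_k+z_\ell.\]
Given $W$, these rows have the law of the actual received rows. The enhanced observation $o_\ell$ consists of $(y_\ell,g_{\ell1},\ldots,g_{\ell K})$ in all blocks. Put $O_\ell=(o_1,\ldots,o_\ell)$. Fano's inequality gives
\begin{equation}\label{eq:fano}
\bH(W_k|O_{N_k})\lesssim0.
\end{equation}
From $o_\ell$, $\Theta$ and $W_{<k}$, one can compute
\[y_\ell^{(k)}=y_\ell-\sum_{j<k}\sqrt{1-\epsilon_j}\,g_{\ell j}X_j,\]
which is $\CN(0,\Sigma_k)$ given $W$. Given $W$ and all $g_{\ell j}$, the covariance of $y_\ell$ is $G_{K+1}$.

For a function $C$ of $W$, define
\[F(\ell|C)=\bI(W;O_\ell|C),\qquad s(\ell|C)=F(\ell|C)-F(\ell-1|C),\qquad s_\ell=s(\ell|\Theta).\]
The $o_\ell$ are i.i.d.\ given $W$, so $s(\ell|C)$ is nonnegative and nonincreasing in $\ell$. If $C'$ is a function of $W$ that determines $C$, then
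\begin{align}
F(\ell|C)-F(\ell|C')&=\bI(C';O_\ell|C)\ge0,\label{eq:Fdiff}\\
s(\ell|C)-s(\ell|C')&=\bI(C';o_\ell|O_{\ell-1},C)\le\bH(C'|C,O_{\ell-1}).\label{eq:sdiff}
\end{align}

\step{Step II:} The two key lemmas are the following.

\begin{lemma}\label{lem:loc}
For every set $S$ of users,
\[T\sum_{k\in S}R_k\lesssim\sum_{m=1}^{N_K}(s_m-s_{m+1})\min\Big(m,\sum_{k\in S:\,N_k\ge m}M_k\Big).\]
\end{lemma}

\begin{lemma}\label{lem:cost}
There are $\Delta_1,\ldots,\Delta_T\ge0$ with sum at most $\log(1+MTP)$ such that
\[s_\ell\lesssim\sum_{m=\ell}^T(T-m)\Delta_m\qquad\text{for all }\ell\le N_K.\]
\end{lemma}

A scheme that runs $m$-stream schedules for a fraction $\Delta_m/\log P$ of the blocks meets Lemma \ref{lem:cost} with equality, to first order. The lemma thus says that the enhanced channel still pays for its pilots. We deduce the theorem before proving the lemmas.

\step{Step III:} Apply Lemma \ref{lem:loc} to $S=\{k:w_k>x\}$ and integrate over $x\in[0,1]$. This gives
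\[T\,w\cdot R\lesssim\sum_{m=1}^{N_K}(s_m-s_{m+1})\psi(m),\qquad\psi(m)=\int_0^1\min\Big(m,\sum_{k:\,w_k>x,\,N_k\ge m}M_k\Big)dx.\]
Give each antenna of transmitter $k$ the weight $w_k$. Then $\psi(m)$ is the largest total weight of at most $m$ antennas belonging to users with $N_k\ge m$. For $m\le T$, such a choice of antennas is a schedule, so $\psi(m)(T-m)\le TD(w)$.

Let $\phi(0)=0$ and $\phi(m)=\max_{j\le m}\psi(j)$. This function is nondecreasing, and it also satisfies $\phi(m)(T-m)\le TD(w)$. Summation by parts and Lemma \ref{lem:cost} give
\[T\,w\cdot R\lesssim\sum_{\ell=1}^{N_K}\big(\phi(\ell)-\phi(\ell-1)\big)s_\ell\lesssim\sum_{m=1}^T\phi(m)(T-m)\Delta_m\le TD(w)\log(1+MTP).\]
This is the upper bound in \eqref{eq:main}.

\step{Step II.a -- Proof of Lemma \ref{lem:loc}:} Put $q_{K+1}=0$ and $q_k=q_{k+1}+a_k$, where
\[a_k=\min\big(M_k,(N_k-q_{k+1})^+\big)\ \text{ if }k\in S,\qquad a_k=0\ \text{ otherwise}.\]
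We disclose the messages in order. Let $C_1=\Theta$ and $C_{k+1}=(C_k,\Omega_k,W_k)$, where $\Omega_k$ is a function of $W$ chosen below. Put $E_k=\bH(W_S|C_k)$. We show, for $k=1,\ldots,K$, that
\begin{gather}
\TC(C_k,\Omega_k)\lesssim0,\qquad\bH(C_{k+1}|C_k,O_{N_k})\lesssim0,\label{eq:inv}\\
E_k-E_{k+1}\lesssim F(q_k|C_k)-F(q_{k+1}|C_{k+1})-a_k\,s(N_k+1|C_{k+1}).\label{eq:stepk}
\end{gather}

These relations imply the lemma. The $N_k$ are nondecreasing, so \eqref{eq:sdiff} and \eqref{eq:inv} give $s_{N_k+1}\lesssim s(N_k+1|C_{k+1})$. Also $E_{K+1}=0$, and $T\sum_{k\in S}R_k\lesssim E_1$ by \eqref{eq:Theta}. Summing \eqref{eq:stepk} yields
\[T\sum_{k\in S}R_k\lesssim F(q_1|\Theta)-\sum_ka_ks_{N_k+1}=\sum_{k\in S}\ \sum_{i=q_{k+1}+1}^{q_k}\ \sum_{m=i}^{N_k}(s_m-s_{m+1}),\]
where we used that $q_k\le N_k$ whenever $a_k>0$. A given $m$ occurs only for indices $i\le m$, and only for users with $N_k\ge m$. Each such user contributes at most $M_k$ indices. This is the stated bound.

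It remains to prove \eqref{eq:inv} and \eqref{eq:stepk}. At the start of step $k$ we have $\TC(C_k)\lesssim0$. For $k=1$ this holds because $\TC(\Theta)\le\bH(\Theta)$, and afterwards it follows from \eqref{eq:inv} at the previous step. In Cases 1 and 2 below, $\Omega_k$ is constant, so \eqref{eq:inv} follows from \eqref{eq:fano}.

\emph{Case 1: $k\notin S$.} Here $E_k-E_{k+1}=\bI(W_S;W_k|C_k)\lesssim0$. The right side of \eqref{eq:stepk} is nonnegative by \eqref{eq:Fdiff}.

\emph{Case 2: $k\in S$ and $q_k\ge N_k$.} By \eqref{eq:fano} and \eqref{eq:Fdiff},
\[E_k-E_{k+1}=\bH(W_k|C_k)\lesssim F(q_k|C_k)-F(q_k|C_{k+1}).\]
Either $a_k=0$ or $q_k=N_k$. In both events $F(q_k|C_{k+1})\ge F(q_{k+1}|C_{k+1})+a_ks(N_k+1|C_{k+1})$, which proves \eqref{eq:stepk}.

\emph{Case 3: $k\in S$ and $q_k<N_k$.} Write $q=q_k$, $N=N_k$ and $C=C_k$. For every $j\ge k$ in $S$ we have $q_j<N_j$, and hence $a_j=M_j$. Thus $q=\sum_{j\in S,\,j\ge k}M_j$. Define
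\begin{equation}\label{eq:sharp}
\Sigma^\sharp=2^{\theta_k}G_k+Q_{\ge k}=2^{\theta_k}G_{k+1}+Q_{>k}.
\end{equation}
Let $\Omega=\Omega_k$ be given by Lemma \ref{lem:rect} with $B=2^{\theta_k}G_k$, which $C$ determines. Put $C'=(C,\Omega)$. Then $\TC(C')\lesssim0$. Since $\TC(C)\lesssim0$,
\begin{equation}\label{eq:split}
E_k\lesssim\bH(W_S|C,W_{S^c})\le\bH(\Omega|C,W_{S^c})+\bH(W_k|C')+E_{k+1}.
\end{equation}
We bound the two entropies on the right in turn.

\emph{The upper power levels.} Add fresh $\CN(0,(2^{\theta_k}-1)G_k)$ noise to each of $y_1^{(k)},\ldots,y_\ell^{(k)}$, and call the resulting rows $U_\ell$. They can be generated from $(O_\ell,C)$, and given $W$ they are i.i.d.\ $\CN(0,\Sigma^\sharp)$.

We apply Lemma \ref{lem:span}(a) twice. Each time $B\preceq\Sigma^\sharp$, so that $\delta(B+\Sigma^\sharp,\Sigma^\sharp)\le1$. First take $B=2^{\theta_k}G_{k+1}$. By \eqref{eq:theta} and \eqref{eq:sharp}, at most $N$ eigenvalues of $B^{-1}\Sigma^\sharp$ exceed 2. Lemma \ref{lem:rect}(b) then gives $\bH(\Omega|C,W_k,U_N)\le c$. With \eqref{eq:fano}, this completes the proof of \eqref{eq:inv}.

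Next take $B=2^{\theta_k}G_k+\sum_{j>k,\,j\notin S}Q_j$. The rank of $\Sigma^\sharp-B$ is at most $q$, so $\bH(\Omega|C,W_{S^c},U_q)\le c$. In addition, $\bI(W;U_q|C')\le c$ by Lemmas \ref{lem:dual}(b) and \ref{lem:rect}(a). Hence
\begin{align}
\bH(\Omega|C,W_{S^c})&\lesssim\bI(W;U_q|C,W_{S^c})\le\bI(W;U_q|C)\lesssim\bI(\Omega;U_q|C)\nonumber\\
&\le\bI(\Omega;O_q|C)=F(q|C)-F(q|C').\label{eq:top}
\end{align}

\emph{The lower power levels.} For $M_k\le\ell\le N$, let $\Gamma_\ell$ be the $\ell\times M_k$ matrix with rows $g_{1k},\ldots,g_{\ell k}$. Let $\Gamma$ collect the matrices $\Gamma_N$ of all blocks. Let $V_\ell$ be the rest of $O_\ell$, so that its $i$th row is $(y_i,(g_{ij})_{j\ne k})$. Let $\Pi_\ell$ be a function of $\Gamma_\ell$ whose $\ell-M_k$ rows are an orthonormal basis of the left null space of $\Gamma_\ell$.

Given $(W,\Gamma)$, the matrix $V_\ell$ equals $[\sqrt{1-\epsilon_k}\,\Gamma_\ell X_k,\ 0]$ plus a matrix of i.i.d.\ $\CN(0,\Psi)$ rows, where $\Psi\succ0$ depends only on $W$. So $\Pi_\ell V_\ell$ consists of $\ell-M_k$ such rows. The mean of $V_\ell$ is determined by $(C_{k+1},\Gamma)$, and therefore
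\begin{equation}\label{eq:null}
\bI(W;\Pi_\ell V_\ell|C_{k+1},\Gamma)=F(\ell-M_k|C_{k+1}).
\end{equation}

The rotation nulls user $k$ only to the precision $\epsilon_k$. Given $\Omega$, this is enough:
\begin{equation}\label{eq:leak}
\bI(W_k;\Pi_NV_N|C',\Gamma)\le\TC(C')+\bI(W_k;\Pi_NV_N|C',\Gamma,W_{>k})\lesssim0.
\end{equation}
To see the last step, subtract the terms containing the $g_{ij}X_j$ with $j\ne k$, which are known. What remains are $\CN(0,G_{K+1})$ rows, independent of the $g_{ij}$. Since $\epsilon_k\le\epsilon_j$ for $j>k$, \eqref{eq:sharp} gives
\[G_{K+1}\preceq\epsilon_k\Sigma^\sharp+\sum_{j>k}\epsilon_jQ_j\preceq2G_{K+1}.\]
Thus $(C',W_{>k})$ determines $G_{K+1}$ to within distance 2, and Lemma \ref{lem:dual}(b) applies to every row.

Next put $\Phi_\ell=\bI(W;V_\ell|\Pi_\ell V_\ell,C',\Gamma)$. We claim that $\Phi_N\le\Phi_q+c$. The square matrix $\Gamma_{M_k}$ is almost surely invertible, so $(V_{M_k},\Pi_\ell V_\ell)$ determines $V_\ell$. Hence
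\[n\Phi_\ell=h(V_{M_k}|\Pi_\ell V_\ell,C',\Gamma)-h(V_{M_k}|\Pi_\ell V_\ell,W,\Gamma).\]
The first term is nonincreasing in $\ell$, because the null spaces are nested. The second is a Gaussian entropy. With $d=T+M-M_k$, each block contributes to it
\[M_k\,\E\log\det(\pi e\Psi)+d\,\E\log\det\big(\Gamma_{M_k}(\Gamma_\ell^\dagger\Gamma_\ell)^{-1}\Gamma_{M_k}^\dagger\big).\]
This depends on $\ell$ only through a finite constant, and the claim follows.

By \eqref{eq:fano}, \eqref{eq:leak} and \eqref{eq:null},
\begin{align*}
\bH(W_k|C')&\lesssim\bI(W_k;V_N|\Pi_NV_N,C',\Gamma)\\
&=\Phi_N-\big[F(N|C_{k+1})-F(N-M_k|C_{k+1})\big]\ \lesssim\ \Phi_q-M_k\,s(N+1|C_{k+1}).
\end{align*}
Again by \eqref{eq:null},
\[\Phi_q=F(q|C')-\bI(W;\Pi_qV_q|C',\Gamma)\le F(q|C')-F(q-M_k|C_{k+1}).\]
Substituting these two bounds and \eqref{eq:top} into \eqref{eq:split} gives \eqref{eq:stepk}. \hfill\IEEEQED

\step{Step II.b -- Proof of Lemma \ref{lem:cost}:} Put $N_0=0$. In each block let $t_\ell=\lambda_{k,\ell}$ for $N_{k-1}<\ell\le N_k$, and let $t_\ell=0$ for $\ell>N_K$. This sequence is nonincreasing and vanishes for $\ell>T$. Let $\Delta_m$ be the block average of $\E[t_m-t_{m+1}]$. The $\Delta_m$ add up to the average of $\E\lambda_{1,1}$, which is at most $\log(1+MTP)$.

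We first bound from below the uncertainty that the genie leaves in the channel. Fix $k$ and let $N'=\min(N_k,T)$. Taking determinants in the identity \eqref{eq:sharp}, which holds for every $k$, gives
\[\log\det G_k+\sum_{j=1}^T\log(2^{\theta_k}-1+2^{\lambda_{k,j}})=\log\det G_{k+1}+\sum_{j=1}^T\log(2^{\theta_k}-1+2^{\lambda_{k+1,j}}).\]
Each summand on the left is at least $\max(\theta_k,\lambda_{k,j})$. By \eqref{eq:theta}, the summands on the right are at most $\lambda_{k+1,j}+2$ for $j\le N'$, and at most $\theta_k+1$ for $j>N'$. The terms $(T-N')\theta_k$ cancel, and we get
\[\log\det G_k+\sum_{j\le N_k}\lambda_{k,j}\le\log\det G_{k+1}+\sum_{j\le N_k}\lambda_{k+1,j}+2T.\]
Add these inequalities for the indices $k,\ldots,K$, and recall that $\lambda_{K+1,j}=0$. For $N_{k-1}<\ell\le N_k$, the result is
\begin{equation}\label{eq:det}
\log\det G_{K+1}\ge\log\det G_k+\sum_{j\le\ell}\lambda_{k,j}+\sum_{j>\ell}t_j-c.
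\end{equation}

For such $\ell$, \eqref{eq:fano} and \eqref{eq:sdiff} give $s_\ell\lesssim s(\ell|\Theta,W_{<k})$. The $g_{\ell j}$ are independent of $(W,O_{\ell-1})$. Dropping conditioning, we therefore have
\[s(\ell|\Theta,W_{<k})\le\frac1n\sum_{\rm blocks}\Big[h\big(y_\ell^{(k)}\big|y_1^{(k)},\ldots,y_{\ell-1}^{(k)},G_k\big)-\E\log\det(\pi eG_{K+1})\Big].\]
Apply Lemma \ref{lem:span}(b) and \eqref{eq:det}. The block average of $H(\lceil t_\ell\rceil)$ is at most $c\log\log P$, as in \eqref{eq:Theta}. This leaves
\[s_\ell\lesssim\frac1n\sum_{\rm blocks}\E\Big[(T-\ell)^+t_\ell-\sum_{j>\ell}t_j\Big]=\sum_{m=\ell}^T(T-m)\Delta_m.\]
The proof of Theorem \ref{thm:IC} is complete. \hfill\IEEEQED

\section{The $K$-User MIMO MAC, X, and Cognitive Networks}
\subsection{Channel Model}
We keep the fading model of Section \ref{sec:model}, with $M$ transmit antennas in all, and allow any message set. There are $K$ independent messages. Each is known to a nonempty set of transmitters and is demanded by a nonempty set of receivers. The MAC, the BC, the X channel and the CRC are all of this form.

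No genie is used in this section. Thus $o_\ell=y_\ell$, and $s_\ell=\bI(W;y_\ell|y_1,\ldots,y_{\ell-1})$. Let $X$ be the $M\times T$ input of a block, and let $\lambda_j$ be the logarithms of the eigenvalues of $I+X^\dagger X$, in decreasing order and padded with zeros. Lemma \ref{lem:span}(b) with $G=I$ gives
\begin{equation}\label{eq:plain}
s_\ell\le H(\lceil\lambda_\ell\rceil)+\E\Big[(T-\ell)^+\lambda_\ell-\sum_{j>\ell}\lambda_j\Big]+c.
\end{equation}
Here the block is chosen uniformly at random, which is allowed because entropy is concave. In particular, $s_\ell\le c$ for $\ell>\min(M,T)$.

\subsection{The Capacity Region to Within a Constant Gap}
Suppose that every receiver has $N$ antennas. Given a nonzero $w\in[0,1]^K$, assign to each transmit antenna the largest weight of a message known at its transmitter. Let $\omega_1\ge\cdots\ge\omega_M$ be these antenna weights. Let $r$ be the smallest of $N$, $T$ and the number of positive $\omega_\ell$. For $\ell\le r$ define
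\[e_\ell=T-\ell-\frac{\omega_1+\cdots+\omega_{\ell-1}}{\omega_\ell}.\]

\begin{theorem}\label{thm:gap}
For any message set, any numbers of transmit antennas, and $N$ antennas at each receiver,
\begin{equation}\label{eq:gap}
\Bigg|\,C(w,P)-\frac1T\sum_{\ell=1}^r\omega_\ell\log\sum_{j=0}^{\lfloor\log P\rfloor}2^{je_\ell}\Bigg|\le c
\end{equation}
for all nonzero $w\in[0,1]^K$ and all $P\ge4$.
\end{theorem}
\begin{IEEEproof}
We begin with the outer-bound. Let $S$ be a set of messages, and let $a$ be the number of antennas whose transmitters know at least one of them. Given $W_{S^c}$, the matrix $I+X^\dagger X$ is a known matrix plus a positive semidefinite matrix of rank at most $a$. By Lemmas \ref{lem:span}(a) and \ref{lem:dual}(b), each row after the first $a$ then carries at most $c$ bits per block. Fano's inequality gives
\[T\sum_{k\in S}R_k\le\bI(W;O_N|W_{S^c})+o(1)\le\sum_{\ell\le\min(a,N)}s_\ell+c+o(1).\]
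Integrate over the sets $S=\{k:w_k>x\}$ and use \eqref{eq:plain}, discarding the terms $-\lambda_j$ with $j>r$. Put $J_\ell=\lceil\lambda_\ell\rceil$. Since $|\omega_\ell e_\ell|\le c$, we obtain
\[T\,w\cdot R\le\sum_{\ell\le r}\omega_\ell s_\ell+c+o(1)\le\sum_{\ell\le r}\omega_\ell\big[H(J_\ell)+e_\ell\E J_\ell\big]+c+o(1).\]
With $L=\lfloor\log P\rfloor$, the power constraint gives $\E\,2^{J_\ell-L}\le c$. By the Gibbs inequality,
\[H(J_\ell)+e_\ell\E J_\ell-\E\,2^{J_\ell-L}\le\log\sum_{j\ge0}2^{\,je_\ell-2^{j-L}}.\]
As $e_\ell\le T$, the terms with $j>L$ add up to at most $c\,2^{Le_\ell}$. This proves the outer-bound.

For the inner-bound, note that $e_1\ge0$ and $e_{\ell+1}\le e_\ell-2$. Let $m$ be the last index with $e_m>-1$. To within one bit, the logarithm in \eqref{eq:gap} equals $e_\ell L$ for $\ell<m$, and $0$ for $\ell>m$. For $\ell=m$ it equals $H(J)+e_m\E J$, where $J$ takes the value $j\in\{0,\ldots,L\}$ with probability proportional to $2^{je_m}$.

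Put $\varphi=\omega_1+\cdots+\omega_{m-1}$. Then $\sum_{\ell<m}\omega_\ell e_\ell=\varphi(T-m+1)$ and $\omega_me_m=\omega_m(T-m)-\varphi$. So the sum over $\ell$ in \eqref{eq:gap} is within $c$ of
\[\varphi\big[(T-m+1)L-\E J\big]+\omega_m\big[(T-m)\E J+H(J)\big].\]
Lemma \ref{lem:ach} achieves this to within $c$, when each of the $m$ heaviest antennas sends a separate part of the heaviest message it knows.
\end{IEEEproof}

\begin{remark}[The gap in Theorem \ref{thm:IC} is of the right order]
Formula \eqref{eq:gap} contains the term $(\omega_\ell/T)\log\log P$ exactly when some $e_\ell$ vanishes. For the MAC with two single-antenna users, $N\ge2$ and $T\ge3$, this happens at $\omega_1/\omega_2=T-2$, that is, on the slanted faces of the DoF region. For a single link, $e_\ell=T+1-2\ell$. Hence, if $T$ is odd and $\min(M,N)\ge(T+1)/2$, the capacity is
\[\frac{T^2-1}{4T}\log P+\frac1T\log\log P+O(1).\]
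For all other $(M,N,T)$ there is no double-logarithmic term. The case $T=1$ is the known result of \cite{LM}.
\end{remark}

\subsection{Networks in Which Time Division Is Optimal}
Now let the receivers be arbitrary. Let $N_k$ be the smallest antenna number among the receivers that demand message $k$, and put $\mu_k=\min(M,N_k,\lfloor T/2\rfloor)$.

\begin{theorem}\label{thm:TD}
Let $T\ge2$. If each message $k$ is available to at least $\min(M,N_k)$ transmit antennas, then
\[\mathbf{D}=\Big\{d\ge0:\ \sum_k\frac{d_k}{\mu_k(1-\mu_k/T)}\le1\Big\}.\]
\end{theorem}
\begin{IEEEproof}
Lemma \ref{lem:ach} and time division achieve the region. For the converse, take a set $S$ of messages and let $q=\max_{k\in S}N_k$. Then $W_S$ is decodable from $O_q$, so \eqref{eq:Fdiff} and \eqref{eq:sdiff} give
\[T\sum_{k\in S}R_k\lesssim\sum_{\ell\le q}s_\ell-q\,s(q+1|W_S)\lesssim\sum_{m\le q}m(s_m-s_{m+1}).\]
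The terms with $m>M$ are at most $c$. By \eqref{eq:plain}, Lemma \ref{lem:cost} holds with $\Delta_m=\E[\lambda_m-\lambda_{m+1}]$. Step III, with $\psi(m)=m\max\{w_k:\min(M,N_k)\ge m\}$ and an empty maximum equal to zero, now yields $w\cdot d\le\max_kw_k\mu_k(1-\mu_k/T)$.
\end{IEEEproof}

\begin{remark}
For the BC this recovers the result of \cite{FN}. The theorem also covers the $K$-user CRC of \cite{VV} when no secondary transmitter has fewer antennas than its receiver.
\end{remark}

\subsection{Discussion of the Cases Not Covered}
X and cognitive networks that satisfy the hypotheses of neither Theorem \ref{thm:gap} nor Theorem \ref{thm:TD} are not settled here in general. In them, one antenna can serve both a small and a large receiver. The genie of Step I would then save a pilot that the large receiver really needs, and the proof of Lemma \ref{lem:cost} fails. Our proofs also use the i.i.d.\ Rayleigh law, both for the equivalence of receive antennas and for the rotation in Case 3.

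\section{Conclusion}
We have found the DoF region of the $K$-user MIMO IC, and with it that of the MIMO MAC, for all antenna numbers and coherence times when no terminal has CSI. No code, however it mixes power levels or learns the channel blindly, gains more than $O(\log\log P)$ bits over pilots, receive zero-forcing and time sharing. When the receivers have equally many antennas, this gain is known to within a constant for every message set, and it is achieved by modulating the power of a single stream. The remaining X and cognitive networks, more general fading laws, and partial CSI are natural next problems.

\appendices
\section{Proofs of Lemmas \ref{lem:dual} and \ref{lem:span}}
\emph{Lemma \ref{lem:dual}.} The function $\frac{d!}{\pi^d\det\hat\Sigma}(1+y\hat\Sigma^{-1}y^\dagger)^{-(d+1)}$ is a probability density in $y$. Entropy is at most cross-entropy, which gives (a).

Suppose that $y$ is conditionally $\CN(0,\Sigma)$, that $\Sigma\preceq\Sigma'$, and put $t=\delta(\hat\Sigma,\Sigma')$. Then $\log\det\hat\Sigma\le\log\det\Sigma'+dt$ and $y\hat\Sigma^{-1}y^\dagger\le2^ty\Sigma^{-1}y^\dagger$. So (a) implies
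\begin{equation}\label{eq:app}
h(y|C)\le\E\log\det\Sigma'+(2d+1)\E\,\delta(\hat\Sigma,\Sigma')+c.
\end{equation}
Taking $\Sigma'=\Sigma$ and subtracting $h(y|W,C)$ gives (b).

\emph{Lemma \ref{lem:span}.} For (a), a congruence reduces us to $B=I$ and a diagonal $\Sigma$ with nonincreasing entries. Write $Y=A\Sigma^{1/2}$, with $A$ standard Gaussian. Let $A_1$ be the leading square block of $A$, of size $r'=\min(r,T)$. Norms of empty matrices are zero. Put
\[\kappa=4(1+\|A_1^{-1}\|^2)(1+\|A\|^2),\]
so that $\E\log\kappa\le c$. Clearly $I+Y^\dagger Y\preceq\kappa(I+\Sigma)$. For a vector $v$, split $\Sigma^{1/2}v$ into its first $r'$ coordinates $u_1$ and the rest $u_2$. Then
\[\|u_2\|^2\le2\|v\|^2,\qquad\|u_1\|\le\|A_1^{-1}\|\big(\|Yv\|+\|A\|\,\|u_2\|\big).\]
Hence $I+\Sigma\preceq\kappa(I+Y^\dagger Y)$, which proves (a).

For (b), condition on $\lceil\lambda_\ell\rceil$, at a cost of at most its entropy. The matrix $B=2^{\lceil\lambda_\ell\rceil}G$ is now known, and (a) applies to the first $\ell-1$ rows. Use \eqref{eq:app} with $\hat\Sigma=B+Y^\dagger Y$ and $\Sigma'=B+\Sigma$. The $j$th eigenvalue of $G^{-1}\Sigma'$ is at most $3\cdot2^{\max(\lambda_j,\lambda_\ell)}$, and (b) follows.

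\section{Proof of Lemma \ref{lem:rect}}
Fix an enumerated maximal set $\mathcal{N}$ of positive definite $T\times T$ matrices with pairwise distances at least 1. Any ball of radius $t$ contains at most $2^{c(1+t)}$ of them. To see this, move its center to $I$ by a congruence, which preserves $\delta$. The points then lie between $2^{-t}I$ and $2^tI$, and so differ pairwise by at least $2^{-t}$ in operator norm. Comparing volumes gives the count. Fix also a partition of the Hermitian matrices of norm at most 2 into at most $c$ cells, each of diameter at most $1/(4K)$.

In each block, let $\hat\Sigma$ be the first point of $\mathcal{N}$ within distance 1 of $\Sigma$. Let $\Omega$ record, for every block, the matrix $\hat\Sigma$ and the cell of $\hat\Sigma^{-1/2}Q_j\hat\Sigma^{-1/2}$ for each $j\ge k$. Then (a) holds. For (b), describe in each block first $\lceil\delta(\Sigma',\Sigma)\rceil$, then $\hat\Sigma$, then the cells. By the count above, this takes at most $c$ bits on average.

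For (c), fix a value of $C$, and hence of $B$. Let $p$ be the conditional law of $W$, and let $p^\times$ be the product of its marginals. For each value $\omega$ of $\Omega$ with $p(\omega)>0$, let $\mathcal{R}_\omega$ be the set of all message tuples for which every $\hat\Sigma^{-1/2}Q_j\hat\Sigma^{-1/2}$, $j\ge k$, lies in its recorded cell in every block. Since $Q_j$ depends only on $W_j$, this is a product set. It contains every tuple in the support of $p$ with $\Omega=\omega$.

For any tuple in $\mathcal{R}_\omega$, the matrix $\hat\Sigma^{-1/2}(B+Q_{\ge k})\hat\Sigma^{-1/2}$ is within $1/4$ in norm of a matrix between $I/2$ and $2I$. Hence $\delta(\hat\Sigma,B+Q_{\ge k})\le2$ in every block. By the count above, each tuple lies in at most $2^{cn}$ of the sets $\mathcal{R}_\omega$, so $\sum_\omega p^\times(\mathcal{R}_\omega)\le2^{cn}$.

The total correlation of a law is its least relative entropy from a product law, and $p^\times(\cdot|\mathcal{R}_\omega)$ is a product law. The total correlation given $\Omega$ is therefore at most
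\[\sum_\omega p(\omega)D\big(p(\cdot|\omega)\,\big\|\,p^\times(\cdot|\mathcal{R}_\omega)\big)=D(p\|p^\times)+\sum_\omega p(\omega)\log\frac{p^\times(\mathcal{R}_\omega)}{p(\omega)}\le D(p\|p^\times)+cn,\]
by Jensen's inequality. Averaging over $C$ and dividing by $n$ gives (c).

\end{document}
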